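\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\qmf}{\mathrm{qmf}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tr}{\operatorname{tr}}
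\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\uu}{[\![u]\!]}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title[Higher residue pairings for Landau--Ginzburg orbifolds]{Higher residue pairings for Landau--Ginzburg orbifolds in zero and positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shklyarov identified the canonical pairing on the cyclic homology of matrix factorizations of a complex isolated singularity with K.~Saito's higher residue pairing. We compute the canonical pairing, to all orders in $u$, for a tame Landau--Ginzburg orbifold with an $r$-dimensional critical locus, in characteristic $0$ or $p>r+1$. It is the higher residue pairing of the fixed loci, twisted by a Todd class. The bound on $p$ is optimal, and it is no restriction for isolated singularities. Over $\C$ the formula extends to Deligne--Mumford stacks.
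\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher residue pairings}
K.~Saito's higher residue pairing \cite{Sa} deforms the residue pairing on the Milnor algebra of an isolated singularity. It is an instance of Poincar\'e duality for twisted de Rham cohomology, and we begin by describing it in that form.

Let $k$ be an algebraically closed field of characteristic $p\geq0$. Let $Y$ be a smooth variety of dimension $n$, $f$ a regular function on it, and $Z\subset Y$ a closed subset. Put
\[
\DR_f:=(\Omega^*_Y\uu,\,-df+ud),\qquad \sH^j_Z(Y,f):=\mathrm{H}^j_Z(Y,\DR_f),
\]
where $\DR_f$ is graded by the degree of forms. The subscript $Z$ is dropped when $Z=Y$. For an $i$-form $\omega=\omega(u)$ let $\omega^\vee:=(-1)^i\omega(-u)$. This identifies $\DR_f$ with $\DR_{-f}$.

Vector bundles on $Y$ have de Rham Chern classes $c_j\in\sH^{2j}(Y,0)$; our sign convention for them is fixed in Section \ref{chern}. If $Z$ is proper, Grothendieck's trace $\mathrm{H}^n_Z(Y,\Omega^n)\to k$ induces a functional
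\[
\int_Y:\sH^{2n}_Z(Y,0)\to k\uu .
\]
We choose its sign so that $\int_{\PP^n}c_1(\cO(1))^n=1$, and extend it by zero to the other degrees. The \emph{higher residue pairing} of $\omega\in\sH^*_Z(Y,f)$ and $\omega'\in\sH^*(Y,f)$ is $\int_Y\omega\wedge\omega'^\vee$.

Suppose that $Y$ is an affine neighborhood of $0\in\mathbb{A}^n$ and that $0$ is the only critical point of $f$. Then, up to a sign depending on $n$, the pairing equals
\begin{equation}\label{Rf}
R_f(\xi\,dx,\xi'dx):=\mathrm{Res}\big[\,\xi'(-u)\cdot\nabla_1^{-1}\cdots\nabla_n^{-1}\xi(u)\;dx\,\big],\qquad \nabla_i:=f_i-u\partial_i
\end{equation}
(see Section \ref{isol}). Here $f_i=\partial_if$, $dx=dx_1\wedge\dots\wedge dx_n$, the inverses are expanded in powers of $u$, and $\mathrm{Res}$ is the Grothendieck residue for the sequence $f_1,\dots,f_n$. Over $\C$, Saito's pairing is $K_f=u^nR_f$.

\subsection{The canonical pairing and the main theorem}
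Let $X$ be a smooth quasi-projective variety with an action of a finite group $G$ whose order is invertible in $k$, and let $f$ be an invariant function. Denote by $\MF^G(X,f)$ the $\Z/2$-graded dg category of equivariant matrix factorizations of $f$. For a $G$-stable closed subset $Z$, let $\MF^G_Z(X,f)$ be the subcategory of objects supported on $Z$. It is the whole category if $Z$ contains the critical locus $\Crit(f)$.

If $Z$ is proper and $E$ is supported on $Z$, the complexes $\mathrm{Hom}(F,E)$ have finite-dimensional cohomology. This gives the \emph{canonical pairing} on negative cyclic homology,
\[
K:\HN_*(\MF^G_Z(X,f))\times\HN_*(\MF^G(X,f))\to k\uu .
\]
As in \cite{Sh}, one transports the second argument antilinearly to the opposite category, applies the K\"unneth map, and then applies the functor $(E,F)\mapsto\mathrm{Hom}(F,E)$. Inverting $u$ gives the pairing on periodic cyclic homology.

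For an isolated singularity over $\C$ and trivial $G$, Shklyarov \cite{Sh} proved that
\begin{equation}\label{shk}
K_f(I_f(\cdot),I_f(\cdot))=\mathsf{const}\cdot u^nK(\cdot,\cdot),
\end{equation}
where $I_f$ is Segal's Hochschild--Kostant--Rosenberg (HKR) isomorphism \cite{Se}. His conjecture that $\mathsf{const}=(-1)^{n(n+1)/2}$ was proved by Brown and Walker \cite{BW}; see also \cite{KK2}.

More is known modulo $u$, that is, on Hochschild homology. There the pairing was computed by Polishchuk and Vaintrob \cite{PV} for isolated singularities with a group action, by B.~Kim \cite{Ki} for proper critical loci, and by Choa, Kim and Sreedhar \cite{CKS} for Deligne--Mumford stacks. Beyond order zero in $u$, and for trivial $G$, H.~Kim and T.~Kim \cite{KK1} proved a Riemann--Roch formula in the periodic cyclic homology of global matrix factorizations, and Tu \cite{Tu} treated projective varieties with $f=0$. An orbifold version of Shklyarov's argument in two variables is sketched in \cite[Appendix C]{Orb}. All these results concern characteristic zero.

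To state our theorem, let $X^g$ be the fixed locus of $g\in G$ and $N_g^\vee$ its conormal bundle. Let $y_i$ be the Chern roots of $T_{X^g}$, and $y_{\zeta,j}$ those of the $\zeta$-eigenbundle of $g$ in $N_g^\vee$. Given $r\geq0$, put
\[
\td_g:=\text{the part of degree $\leq r$ of }\ \prod_i\frac{y_i}{1-e^{-y_i}}\prod_{\zeta,j}\frac1{1-\zeta e^{y_{\zeta,j}}}.
\]
This class in $\sH^*(X^g,0)$ is defined as soon as $(r+1)!$ is invertible in $k$.

\begin{theorem}\label{main}
Suppose that $\dim\Crit(f)\leq r$, and that $p=0$ or $p>r+1$. For every $G$-stable closed subset $Z$ there are canonical $k\uu$-linear maps
\[
I_g:\HN_*(\MF^G_Z(X,f))\to\sH^*_{Z^g}(X^g,f)\qquad(g\in G),
\]
compatible with pull-backs, with the following properties.

{\rm(a)} If $Z$ is proper, then
\begin{equation}\label{formula}
K(\alpha,\alpha')=\frac1{|G|}\sum_{g\in G}\int_{X^g}I_g(\alpha)\wedge I_{g^{-1}}(\alpha')^\vee\wedge\td_g .
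\end{equation}

{\rm(b)} If $\Crit(f)\subset f^{-1}(0)$, then $(I_g)_{g\in G}$ is an isomorphism onto $\big(\bigoplus_g\sH^*_{Z^g}(X^g,f)\big)^G$.

{\rm(c)} If $p=0$ or $p>\dim X$, then $I_g$ is the usual HKR map.
\end{theorem}

The usual HKR map has denominators as large as $(\dim X)!$, but the hypothesis of the theorem involves only the critical locus. It cannot be weakened.

\begin{proposition}\label{sharp}
Let $0<p\leq r+1$. Then there is an example with $\dim\Crit(f)\leq r$ and $G=1$ in which \eqref{formula} fails for every system of maps $I_1$ compatible with pull-backs, and for every polynomial in the Chern classes of $X$ put in place of $\td_1$.
\end{proposition}

For $r=0$ the hypothesis on $p$ is empty. Thus \eqref{shk}, with the conjectured constant, holds in every characteristic and extends to orbifolds.

\begin{corollary}\label{cor}
Let $p$ be arbitrary. Let $X$ be a $G$-stable affine neighborhood of $0$ in a linear representation, with $\Crit(f)=\{0\}$ and $f(0)=0$. Put $n_g=\dim X^g$. Then
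\[
K(\alpha,\alpha')=\frac1{|G|}\sum_{g\in G}\frac{(-1)^{n_g(n_g+1)/2}}{\det(1-g\,|\,N_g^\vee)}\,R_{f|_{X^g}}\big(I_g(\alpha),I_{g^{-1}}(\alpha')\big).
\]
\end{corollary}

Over $\C$ the orbifold need not be a quotient by a finite group. Let $\cX$ be a smooth separated Deligne--Mumford stack of finite type which is a quotient stack and has a quasi-projective coarse space. Let $\cI$ be its inertia stack, $\iota$ the involution $g\mapsto g^{-1}$ of $\cI$, and $\widetilde{\td}\in\sH^*(\cI,0)$ the class given by the above series without truncation. Let $I$ be the HKR map with values in the twisted de Rham cohomology of $\cI$ (see Appendix \ref{app}).

\begin{theorem}\label{stack}
Let $k=\C$. For every function $f$ on $\cX$ and every proper closed substack $Z$, the canonical pairing between $\HN_*(\MF_Z(\cX,f))$ and $\HN_*(\MF(\cX,f))$ is
\[
K(\alpha,\alpha')=\int_{\cI}I(\alpha)\wedge\iota^*I(\alpha')^\vee\wedge\widetilde{\td}.
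\]
\end{theorem}

\begin{remark}{\rm
Theorem \ref{stack} extends the computation of \cite{CKS} to all orders in $u$. In characteristic $p$ we treat only tame quotients by finite groups. Some bound on $p$ is needed in Theorem \ref{main}(b) too: there are smooth projective varieties of dimension $2p$ whose Hochschild homology is smaller than their Hodge cohomology \cite{ABM}.}
\end{remark}

\subsection{On the proof of the main theorem}
The proof of \eqref{shk} in \cite{Sh} rests on M.~Saito's uniqueness theorem for flat pairings, which is not available in our setting. We use Adams operations instead.

In Section \ref{weights} we filter the cyclic complex of the curved algebra $(\cO_Y,-f)$ so that every graded piece is a shift of $\DR_f$. Only $r+1$ consecutive pieces contribute to a given cohomology group, so one Adams operation splits the filtration when $p>r+1$. This defines the maps $I_g$.

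The pairing $K$ is a product followed by a trace, and the product of classes for $f$ and $-f$ has no curvature. In Section \ref{trace} we compute the trace on the top $r+1$ weights, which contain all such products. In the top weight it is the residue, and an Adams--Riemann--Roch identity determines it on the other $r$ weights. Section \ref{proofs} brings in the group by means of a Lefschetz formula.

Several ideas are borrowed. The Adams operations on Hochschild chains are those of Gerstenhaber--Schack \cite{GS} and Loday \cite{Lo}. For their description by self-maps of the circle see \cite{Mc}, and for their relation to the K\"unneth map see \cite{Ka}. The class of the diagonal was used to compute the pairing in \cite{PV}, and was combined with deformation to the normal cone in \cite{Ki,CKS}. Deducing a Todd class formula from an Adams--Riemann--Roch identity is classical; compare \cite{FL,No}.

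\medskip
{\bf Conventions.} Varieties are smooth and quasi-projective. Components of different dimensions are treated separately. Hochschild complexes $\rC$ are normalized, and $\rC^\Pi$ denotes the direct product version (the complex of the second kind). Signs are as in \cite{Sh}. We view $\Z/2$-graded complexes as $2$-periodic ones, with periodicity operator $\beta$ of cohomological degree $2$. The variable $u$ has degree $0$, and $\Lambda:=k\uu[\beta^{\pm1}]$. We use Keller's theorems \cite{Ke}: the cyclic complex is Morita invariant, is additive in exact triangles of functors, and turns dg quotients into cones.

\section{Weights on the curved cyclic complex}\label{weights}

\subsection{The weight filtration}
Let $A$ be a smooth commutative $k$-algebra and $f\in A$. Besides $b$ and $B$, the spaces $\rC_l(A)=A\otimes(A/k)^{\otimes l}$ carry the operator
\[
b(f)(a_0[a_1|\dots|a_l])=\sum_{i=1}^{l+1}(-1)^ia_0[a_1|\dots|a_{i-1}|f|a_i|\dots|a_l].
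\]
The \emph{curved cyclic complex} $\cC_f(A)$ is the dg $\Lambda$-module with components and differential
\[
\cC_f(A)^e=\prod_{2a-l=e}\rC_l(A)\uu\,\beta^a,\qquad b_f=b+\beta\,(b(f)+uB).
\]
The shuffle product $\sh$ and the cyclic shuffle product $\Sh$ give the K\"unneth map
\[
\kappa=\sh+\beta u\,\Sh:\ \cC_f(A)\otimes\cC_{f'}(A')\to\cC_{f\otimes1+1\otimes f'}(A\otimes A').
\]
It is a chain map, because $\sh$ and $\Sh$ commute with insertion of the curvature \cite[\S2.2 and Appendix A]{Sh}. For $A=A'$, composing with the multiplication of $A$ gives a product $x\cdot x'\in\cC_{f+f'}(A)$. The rule
\[
(a_0[a_1|\dots|a_l])^\vee=(-1)^{l(l+1)/2}a_0[a_l|\dots|a_1],\qquad u^\vee=-u,\qquad \beta^\vee=\beta
\]
defines an isomorphism $\cC_f(A)\to\cC_{-f}(A)$.

In every characteristic, antisymmetrization identifies $\Omega^l_A$ with the $l$-th homology of $b$. Under this identification $B$, $b(f)$ and the shuffle product induce $d$, $-df$ and $\wedge$ \cite[\S\S2.3, 3.4, 4.2]{Lo}. Let $W^w\cC_f$ consist, in degree $e$, of the sums $\sum_l x_l\beta^{(e+l)/2}$ with
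\[
x_l=0\ \text{ for } l<e+2w,\qquad b\,x_{e+2w}=0 .
\]
These subcomplexes form a decreasing filtration, which is exhaustive and complete in each degree. Taking the homology class of $x_{e+2w}$ gives a surjective chain map
\begin{equation}\label{gr}
W^w/W^{w+1}\to\DR_f[2w].
\end{equation}
In degree $e$ its kernel is the sum of the boundaries in $\rC_{e+2w}\uu$ and of $\rC_{e+2w+2}\uu$ modulo cycles. The operator $b$ maps the second summand isomorphically onto the first summand of the next degree. So the kernel is acyclic and \eqref{gr} is a quasi-isomorphism.

Now let $Y$ be a variety with a function $f$. Then $\cC_f$ is a presheaf on the affine open subsets of $Y$, and we put
\[
\bH^e_Z(Y,f):=\mathrm{H}^e_Z(Y,\cC_f).
\]
Hypercohomology is computed by the relative \v{C}ech complex of a finite affine cover of the pair $(Y,Y\setminus Z)$. By \eqref{gr} and completeness it does not depend on the cover. For the same reason, for fixed $e$ the group $\mathrm{H}^e_Z(Y,W^w)$ vanishes for $w\gg0$ and equals $\bH^e_Z(Y,f)$ for $w\ll0$. Let $F^w$ be its image in $\bH^e_Z(Y,f)$.

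We say that $\gamma\in\bH^e_Z(Y,f)$ has \emph{symbol} $\omega\in\sH^{e+2w}_Z(Y,f)$ \emph{in weight} $w$ if some class in $\mathrm{H}^e_Z(Y,W^w)$ maps both to $\gamma$ and to $\omega$.

\begin{lemma}\label{symb}
If $\gamma,\gamma'$ have symbols $\omega,\omega'$ in weights $w,w'$, then $\gamma\cdot\gamma'$ has symbol $\omega\wedge\omega'$ in weight $w+w'$, and $\gamma^\vee$ has symbol $\omega^\vee$ in weight $w$.
\end{lemma}
\pf The map $\sh$ adds lengths and takes $b$-cycles to $b$-cycles. The map $\Sh$ raises the total length by $2$, so it does not affect the lowest component. Finally, $(\cdot)^\vee$ multiplies an antisymmetric chain in $\rC_l$ by $(-1)^l$. \epf

\subsection{Adams operations}\label{adams}
Let $m\geq1$ be an integer invertible in $k$. To define $\psi(a_0[a_1|\dots|a_l])$, cut the word $a_1|\dots|a_l$ into $m$ consecutive, possibly empty, words, take their shuffle product, and sum over all cuts. The operator $\psi=\psi^m$ commutes with $b$ \cite[\S4.5]{Lo}. We extend it to $\cC_f$ by $k\uu$-linearity and the rule $\psi(\beta x)=m^{-1}\beta\,\psi(x)$.

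\begin{proposition}\label{psi}
The operator $\psi$ is a filtered chain endomorphism of $\cC_f$ which induces $m^w$ on $\DR_f[2w]$. It commutes with $(\cdot)^\vee$ and with the other $\psi^{m'}$, and
\begin{equation}\label{psikappa}
\psi\,\kappa=\kappa\,(1+c\,\beta u\,B\otimes B)\,(\psi\otimes\psi),\qquad c=\tfrac1m\tbinom m2 .
\end{equation}
On the groups $\bH^*_Z(Y,f)$ it is bijective and multiplicative.
\end{proposition}
\pf Up to a null set, the torus $(\mathbb{R}/\Z)^l$ is the union of the simplices
\[
\Delta_\sigma=\{0<s_{\sigma(1)}<\dots<s_{\sigma(l)}<1\},\qquad\sigma\in S_l.
\]
Fix $a_0,\dots,a_l\in A$. For an integer-valued function $\varphi$ that is constant on each $\Delta_\sigma$, put
\[
\langle\varphi\rangle=\sum_\sigma\mathrm{sgn}(\sigma)\,\varphi(\Delta_\sigma)\,a_0[a_{\sigma(1)}|\dots|a_{\sigma(l)}],\qquad (m_*\varphi)(s)=\sum_{m\tilde s=s}\varphi(\tilde s).
\]
Then $\psi\langle\varphi\rangle=\langle m_*\varphi\rangle$. Indeed, let $\varphi$ be the indicator function of $\Delta_{\rm id}$. Then $(m_*\varphi)(s)$ counts the sequences $0\leq j_1\leq\dots\leq j_l<m$ such that $s_i<s_{i+1}$ whenever $j_i=j_{i+1}$. These are the cuts whose shuffle product contains the ordering defined by $s$.

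In particular, the various $\psi^m$ commute. The chain $\langle\varphi\rangle^\vee$ corresponds to $(-1)^l\varphi(-s)$, so $\psi$ commutes with $(\cdot)^\vee$. The antisymmetric chain $\langle1\rangle$ is multiplied by $m^l$, so $\psi$ acts on $\Omega^l\beta^{l-w}$ by $m^w$.

Let $x=\langle\varphi\rangle$ and $x'=\langle\varphi'\rangle$. Attach the coordinates $s_0,s_0'$ to the entries that are newly placed in the bracket, and order the variables as $s_0,s,s_0',s'$. By the definitions of the operators, we have the following correspondences:
\begin{gather*}
b(f)x\leftrightarrow-\varphi(s),\qquad Bx\leftrightarrow\varphi(s-s_0),\qquad \sh(x\otimes x')\leftrightarrow\varphi(s)\varphi'(s'),\\
\sh(B\otimes B)(x\otimes x')\leftrightarrow(-1)^l\varphi(s-s_0)\varphi'(s'-s'_0),\\
\Sh(x\otimes x')\leftrightarrow(-1)^l\varphi(s-s_0)\varphi'(s'-s'_0)\,\chi(s_0,s_0').
\end{gather*}
Here $\chi$ is the indicator function of $\{0<s_0<s_0'<1\}$. The operator $m_*$ commutes with automorphisms of the torus and with external products. On the circle $m_*1=m$, and counting pairs $j\leq j'$ gives $m_*\chi=m\chi+\binom m2$. Therefore
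\begin{gather*}
\psi\,b(f)=m\,b(f)\psi,\qquad\psi B=mB\psi,\qquad\psi\,\sh=\sh\,(\psi\otimes\psi),\\
\psi\,\Sh=\big(m\,\Sh+\tbinom m2\,\sh\,(B\otimes B)\big)(\psi\otimes\psi).
\end{gather*}
The first two identities show that $\psi$ commutes with $b_f$. The last two give \eqref{psikappa}, since $\Sh(B\otimes B)=0$ on normalized chains.

We have $\beta B=[\partial_u,b_f]$, so $B$ takes cocycles to coboundaries, also in the \v{C}ech complex. Hence the term with $B\otimes B$ contributes nothing to a product of two cohomology classes, and $\psi$ is multiplicative. It is bijective because it is bijective on the cohomology of the graded pieces. \epf

\subsection{Splitting the filtration}
From now on $p=0$ or $p>r+1$. We fix $m$ whose order in $k^\times$ exceeds $r$: for instance $m=2$ if $p=0$, and a primitive root modulo $p$ otherwise. A class $\gamma\in F^w$ is called \emph{pure of weight} $w$ if $\psi\gamma=m^w\gamma$.

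\begin{proposition}\label{split}
Let $\dim Y=n$ and $\dim\Crit(f)\leq r$. Then $\sH^j_Z(Y,f)=0$ for $|j-n|>r$. Every $\omega\in\sH^{e+2w}_Z(Y,f)$ is the symbol of a unique pure class of weight $w$, and this defines an isomorphism
\[
\varepsilon:\bH^e_Z(Y,f)\xrightarrow{\ \sim\ }\bigoplus_w\sH^{e+2w}_Z(Y,f).
\]
It is independent of $m$ and compatible with $\beta$ and with pull-backs. If $n!$ is invertible, it is induced by the HKR map $a_0[a_1|\dots|a_l]\mapsto\frac1{l!}a_0\,da_1\wedge\dots\wedge da_l$, taken to be zero for $l>n$.
\end{proposition}
\pf The zero locus of $df$ has codimension at least $n-r$. Hence the Koszul complex $(\Omega^*_Y,-df)$ has cohomology sheaves only in degrees $n-r,\dots,n$. They are supported in dimension at most $r$, so the hypercohomology with supports in $Z$ lies in degrees $n-r,\dots,n+r$. By $u$-adic completeness the same holds for $\DR_f$.

Consider the connecting homomorphism
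\[
\sH^{e+2w}_Z(Y,f)\to\mathrm{H}^{e+1}_Z(Y,W^{w+1}).
\]
It commutes with $\psi$, which acts on the source by $m^w$. The target has a finite filtration whose quotients are subquotients of the groups $\sH^{e+1+2w'}_Z(Y,f)$ with $w'>w$, and $\psi$ acts on these by $m^{w'}$. If the source and such a group are both non-zero, then $w'-w\leq r$, so $m^{w'}\neq m^w$. Thus all connecting homomorphisms vanish, and $F^w/F^{w+1}=\sH^{e+2w}_Z(Y,f)$.

The non-zero quotients lie in a range of $r+1$ consecutive weights, so the eigenspaces of $\psi$ split the filtration. Any other $\psi^{m'}$ preserves these eigenspaces, which gives the independence of $m$. Compatibility with $\beta$ and with pull-backs is clear.

If $n!$ is invertible, the HKR map is a chain map $\cC_f\to\bigoplus_w\DR_f[2w]$. It sends $\langle\varphi\rangle$ to $(\int\varphi)\,a_0\,da_1\wedge\dots\wedge da_l$. So it commutes with $\psi$, and its $w$-th component restricts to \eqref{gr} on $W^w$. It therefore sends a pure class to its symbol. \epf

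\subsection{The maps $I_g$}\label{comp}
Let $\mf_Z(Y,f)$ be the dg category of pairs $(E,D)$, where $E$ is a $\Z/2$-graded vector bundle and $D$ is an odd endomorphism with $D^2=f$, which are locally contractible outside $Z$. By definition $\MF_Z(Y,f)$ is the dg quotient $\mf_Z/\mf_\emptyset$. The equivariant categories are defined in the same way, and their morphism complexes compute $R\Gamma(X,E\otimes F^\vee)^G$. By Keller's theorem we may take $\rC(\mf_Z)/\rC(\mf_\emptyset)$ as the cyclic complex $\rC(\MF_Z)$.

Tensor product of factorizations and the K\"unneth map give products $\alpha\cdot\alpha'$ on $\HN_*$, which add potentials and intersect supports. Passing to the opposite category and applying $E\mapsto E^\vee$ gives an antilinear map $\alpha\mapsto\alpha^\vee$, which replaces $f$ by $-f$.

Let $\qmf(Y,f)$ be the curved dg category of all pairs $(E,D)$, with no condition on $D^2$ and with curvature $D^2-f$. It contains $\mf(Y,f)$ and the object $(\cO,0)$. On affine open sets $U$ we obtain the standard diagram \cite{Se,PP,Ef,BW}
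\begin{equation}\label{zigzag}
\rC(\MF(U,f))\uu\xleftarrow{\sim}\rC(\mf(U,f))\uu\to\rC^\Pi(\qmf(U,f))\uu\xleftarrow{\sim}\cC_f(U).
\end{equation}
The first arrow is a quasi-isomorphism because locally contractible objects on $U$ are contractible. The last one is a quasi-isomorphism because the homology of $\rC^\Pi$ does not change when one adjoins sums, summands, shifts and twists of objects \cite[\S2.4]{PP}.

A chain in $\rC(\MF_Z(Y,f))$ restricts to zero outside $Z$. So restriction to an affine cover, followed by \eqref{zigzag}, defines
\[
J:\HN_*(\MF_Z(Y,f))\to\bH^*_Z(Y,f).
\]
Pull-back, tensor product and duality are strict functors on the categories $\qmf$, and they respect the subcategories $\mf$ and the objects $(\cO,0)$. The formulas for $\kappa$ and $(\cdot)^\vee$ apply to curved dg categories and are natural for strict functors. Hence $J$ commutes with pull-backs, products and $(\cdot)^\vee$.

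The restriction of an equivariant factorization $E$ to $X^g$ is the sum of the eigenobjects $E_\zeta$ of $g$. Put
\[
\rho_g:=\sum_\zeta\zeta\cdot(E\mapsto E_\zeta)_*:\ \HN_*(\MF^G_Z(X,f))\to\HN_*(\MF_{Z^g}(X^g,f)).
\]
We have $(E\otimes F)_\zeta=\bigoplus_{\zeta'\zeta''=\zeta}E_{\zeta'}\otimes F_{\zeta''}$ and $(E^\vee)_\zeta=(E_{\zeta^{-1}})^\vee$. By additivity,
\begin{equation}\label{rho}
\rho_g(\alpha\cdot\alpha'^\vee)=\rho_g(\alpha)\cdot\rho_{g^{-1}}(\alpha')^\vee .
\end{equation}
The variety $X^g$ is smooth. At its points the covector $df$ is $g$-invariant, so $\Crit(f|_{X^g})=\Crit(f)\cap X^g$. Thus Proposition \ref{split} applies to $X^g$, and we define
\[
I_g:=\varepsilon\,J\,\rho_g .
\]

The next statement is a combination of known results and needs no bound on $p$.

\begin{proposition}\label{iso}
If $\Crit(f)\subset f^{-1}(0)$, then $(J\rho_g)_{g\in G}$ is an isomorphism from $\HN_*(\MF^G_Z(X,f))$ onto $\big(\bigoplus_g\bH^*_{Z^g}(X^g,f)\big)^G$.
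\end{proposition}
\pf All the complexes are $u$-adically complete, so we may work modulo $u$. Up to direct summands, $\MF(X\setminus Z,f)$ is the quotient of $\MF(X,f)$ by $\MF_Z(X,f)$, and the latter depends only on a neighborhood of $Z$ \cite[\S1.10]{EP}. As $|G|$ is invertible, the same holds equivariantly. So both sides have localization and Mayer--Vietoris sequences, and, as in \cite{Ef}, we may assume that $Z=X$ is affine.

Consider the equivariant version of \eqref{zigzag}. Its last term is $\rC^\Pi(\mathrm{Vect}^G(X))$ with differential $b+b(f)$, and the maps $\rho_g$ are defined on all its terms.

By \cite[\S4.8, Corollary A]{PP}, for a smooth affine variety over a perfect field and a function with no non-zero critical value, the two kinds of Hochschild homology of $\mf(X,f)$ agree, with coefficients in any bimodule. Every equivariant object is a summand of an induced one. Hence either kind of Hochschild homology of $\mf^G(X,f)$ is the $G$-coinvariant part of that of $\mf(X,f)$ with coefficients in $\bigoplus_g\mathrm{Hom}(-,g^*-)$. So the middle arrow of \eqref{zigzag} is a quasi-isomorphism as well.

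It remains to consider $(\rho_g)$ on the last term. For the differential $b$, it identifies the Hochschild homology of $\mathrm{Vect}^G(X)$ with the $G$-invariant part of that of $\coprod_gX^g$, whenever $|G|$ is invertible (\cite{Ba}; see also \cite[Corollary 1.6]{TV}). Filtering by the canonical truncations for $b$ gives the same statement for $b+b(f)$. \epf

\section{The trace}\label{trace}

In this section the potential is zero, and we omit it from the notation. We identify $\HN_*(\MF_Z(Y))$ with $\bH^*_Z(Y)$ by Proposition \ref{iso}. The category $\MF_Z(Y)$ is the derived category of $\Z/2$-graded complexes with coherent cohomology supported on $Z$. So $\bH^*$ has direct images for morphisms that are proper on the supports. They satisfy the projection formula and Tor-independent base change, because the functors do. For proper $Z$ we write
\[
\tr:\bH^*_Z(Y)\to\Lambda
\]
for the direct image to a point. An object $E$ has a tautological class $\ch E\in\bH^0_Z(Y)$, and multiplication by $\ch E$ is the map induced by $E\otimes-$.

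\subsection{Chern classes}\label{chern}
For a line bundle $L$, the class $\ch L$ has symbol $1$ in weight $0$, as one checks locally. Hence $\ch L-1$ has a symbol in weight $1$, which is unique because $\sH^j(Y)=0$ for $j<0$. We call it $c_1(L)$. By the standard computation of the Dennis trace \cite[\S8.4]{Lo}, it is, up to a universal sign, the class of the logarithmic differentials of the transition functions. This is our sign convention for the de Rham Chern classes.

Let $q:\PP(E)\to Y$ be a projective bundle and $t=\ch\cO(1)-1$, with its lift to $W^1$. The map $(\gamma_i)\mapsto\sum t^iq^*\gamma_i$ is an isomorphism
\begin{equation}\label{pb}
\bigoplus_{0\leq i<\mathrm{rk}\,E}\mathrm{H}^*_Z(Y,W^{w-i})\xrightarrow{\ \sim\ }\mathrm{H}^*_{q^{-1}Z}(\PP(E),W^w).
\end{equation}
Indeed, on the graded pieces and modulo $u$, this is the projective bundle theorem for Hodge cohomology. In particular, $q^*$ has a retraction that respects weights and symbols. So the splitting principle applies to statements about symbols.

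\begin{lemma}\label{line}
For every line bundle $L$ we have $\psi(\ch L)=\ch(L^{\otimes m})$.
\end{lemma}
\pf Both sides are natural and multiplicative in $L$, and $Y$ is quasi-projective. So it suffices to treat $\cO(1)$ on $\PP^N$. The complex $\cC_0$, the classes $\ch L$, Proposition \ref{psi} and \eqref{pb} all make sense over $R=\Z[1/m]$, and we may work over this ring.

By \eqref{pb}, $\bH^0(\PP^N_R)=R\uu[t]/(t^{N+1})$. Hence $\psi(1+t)=P(t)$ for a power series $P=1+mt+\cdots$ that is independent of $N$. The Segre embeddings give $P(t+t'+tt')=P(t)P(t')$. Since $R\uu$ is torsion-free, $P=(1+t)^m$. \epf

Let $\dim Y=n$. In $\bH^0_Z(Y)$ we have $F^{n+1}=0$, because $\sH^j_Z(Y)=0$ for $j>2n$. Put
\[
V:=F^{n-r}\bH^0_Z(Y)=V_{n-r}\oplus\dots\oplus V_n ,
\]
where $V_w$ is the space of pure classes of weight $w$. The decomposition holds because $m^{n-r},\dots,m^n$ are distinct. Note that $V_n=F^n$.

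Fix finitely many vector bundles on $Y$. Let $\mathcal{S}$ be the $k$-algebra of polynomials in their Chern roots $y_i$, symmetric in the roots of each bundle, modulo terms of degree $>r$. Substituting $y_i=\log(1+t_i)$ writes $P\in\mathcal{S}$ as a symmetric polynomial in the $t_i$, modulo terms of degree $>r$. On the flag bundles the vector bundles are filtered by line bundles $L_i$. Putting $t_i=[L_i]-1$ turns a symmetric polynomial in the $t_i$ into an element of $K_0(Y)\otimes k$, which acts on $V$ through $\ch$.

\begin{lemma}\label{action}
This defines an action of $\mathcal{S}$ on $V$. A symmetric polynomial in the $e^{\pm y_i}$ acts as the corresponding virtual bundle. We have $\psi\circ P(y)=P(my)\circ\psi$. If $P$ is homogeneous of degree $j$ and $\gamma\in V_w$ has symbol $\omega$, then $P\gamma$ is pure of weight $w+j$ with symbol $P\wedge\omega$, where $P$ is now read as a polynomial in the Chern classes.
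\end{lemma}
\pf By the splitting principle and Lemma \ref{symb}, a symmetric polynomial in the $t_i$ of order $\geq j$ gives a class in $F^j$. Its symbol is the part of degree $j$, evaluated at the Chern roots. In particular, polynomials of order $>r$ act by zero on $V$. This proves the first two assertions and the formula for the symbol. By Lemma \ref{line}, $\psi$ substitutes $(1+t_i)^m-1$ for $t_i$. Modulo degree $>r$ this is the substitution $y_i\mapsto my_i$. \epf

\subsection{The top weight}
For the rest of this section $Z$ is proper.

\begin{lemma}\label{top}
If $\gamma\in\bH^0_Z(Y)$ has symbol $\omega$ in weight $n$, then $\tr\gamma=\int_Y\omega$.
\end{lemma}
\pf The map $\mathrm{H}^0_Z(Y,W^n)\to\sH^{2n}_Z(Y)$ is bijective, and its target is a quotient of $\mathrm{H}^n_Z(Y,\Omega^n)\uu$. So $\tr$ and $\int_Y$ give two $k\uu$-linear functionals on the latter module. It suffices to compare them on $\mathrm{H}^n_Z(Y,\Omega^n)$.

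By the Cousin resolution, this group is spanned by the images of the groups $\mathrm{H}^n_z(Y,\Omega^n)$ for closed points $z\in Z$. Both functionals are compatible with enlarging the support and with \'etale excision. So we may take $(Y,Z)=(\PP^n,\{0\})$, where $0\in\mathbb{A}^n\subset\PP^n$.

The group $\mathrm{H}^n_0(\PP^n,\Omega^n)$ maps to $\mathrm{H}^n(\PP^n,\Omega^n)$, and both functionals factor through this map. The target is spanned by $c_1(\cO(1))^n$. This class has integral $1$, and it is the symbol of $t^n=\ch\cO_{0}$, which has trace $1$. \epf

\subsection{An Adams--Riemann--Roch identity}
For a bundle $N$ with Chern roots $y_i$, let $\theta(N)\in K_0(Y)$ be the virtual bundle corresponding to
\[
\prod_i\big(1+e^{-y_i}+\dots+e^{-(m-1)y_i}\big).
\]

\begin{lemma}\label{section}
Let $\pi:P\to Y$ be a smooth morphism of varieties, and $\sigma$ a section with normal bundle $N$. Regard $\ch\sigma_*\cO_Y$ as a class supported on $\sigma(Y)$. Then
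\[
\pi_*\psi(\ch\sigma_*\cO_Y)=\ch\theta(N).
\]
\end{lemma}
\pf Denote the left-hand side by $\Theta(P)$. It depends only on an open neighborhood of the section, and it commutes with base change in $Y$. The deformation to the normal cone of $\sigma$ is smooth over $Y\times\PP^1$ and has a section. It restricts to $P$ over $Y\times\{0\}$ and to the total space of $N$ over $Y\times\{\infty\}$. By \eqref{pb}, the two restriction maps $\bH^0(Y\times\PP^1)\to\bH^0(Y)$ coincide. Hence $\Theta(P)=\Theta(N)$, and we may assume that $P$ is the projective completion of $N$.

Now $\pi$ is proper, so we may forget the supports. The image of $\sigma$ is the zero locus of a regular section of a bundle $Q$ with $\sigma^*Q=N$. Thus $[\sigma_*\cO_Y]=\lambda_{-1}(Q^\vee)$ in $K_0(P)$. Lemma \ref{line} and the splitting principle give
\[
\psi\big(\ch\lambda_{-1}(Q^\vee)\big)=\ch\big(\lambda_{-1}(Q^\vee)\,\theta(Q)\big)=\ch\sigma_*\theta(N).
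\]
Applying $\pi_*$ proves the claim. \epf

\begin{proposition}\label{arr}
Let $\theta=\ch\theta(T_Y)$. Then $\tr\psi^{-1}(\theta\gamma)=\tr\gamma$ for all $\gamma\in\bH^0_Z(Y)$.
\end{proposition}
\pf Let $\Delta$ be the diagonal embedding and $\pi_1,\pi_2$ the projections of $Y\times Y$. Consider the class
\[
\Delta_*\gamma=\pi_1^*\gamma\cdot\ch\Delta_*\cO_Y\in\bH^0_{Z\times Z}(Y\times Y).
\]
The multiplicativity of $\psi$, the projection formula and Lemma \ref{section} give the first of the equalities
\begin{equation}\label{two}
\pi_{1*}\psi\Delta_*\gamma=\theta\,\psi\gamma,\qquad \pi_{2*}\Delta_*\gamma=\gamma ,
\end{equation}
and the second one is clear.

Let $M=R\Gamma_Z(Y,\cC_0)$. We work in the derived category of $u$-adically complete dg $\Lambda$-modules, with the completed tensor product. The map
\[
\kappa:M\widehat\otimes M\to R\Gamma_{Z\times Z}(Y\times Y,\cC_0)
\]
is an isomorphism. Indeed, modulo $u$ the canonical truncations give finite filtrations on both sides, and on the graded pieces $\kappa$ is the K\"unneth isomorphism for the complexes $R\Gamma_Z(Y,\Omega^i)$. Write $\Delta_*\gamma=\kappa(v)$.

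By naturality of the K\"unneth map, $\pi_{1*}\kappa=1\otimes\tr$ and $\pi_{2*}\kappa=\tr\otimes1$. The morphism $\tr:M\to\Lambda$ comes from a zigzag of maps of mixed complexes that ends at $k$, on which $B=0$. Hence $\tr\circ B=0$.

Let $\tr':=\psi^{-1}\circ\tr\circ\,\psi:M\to\Lambda$, where $\psi$ acts on $\Lambda$ by $\beta\mapsto m^{-1}\beta$. This morphism is $\Lambda$-linear. By \eqref{two} and \eqref{psikappa},
\[
\theta\,\psi\gamma=(1\otimes\tr)(\psi\otimes\psi)(v)=\psi\big((1\otimes\tr')(v)\big),\qquad \gamma=(\tr\otimes1)(v).
\]
Therefore
\[
\tr\psi^{-1}(\theta\,\psi\gamma)=(\tr\otimes\tr')(v)=\tr'\gamma=\tr\psi\gamma .
\]
Since $\psi$ is bijective, this is the assertion. \epf

\subsection{The Todd class}
Include $T_Y$ among the bundles that define $\mathcal{S}$, and let $T=\prod_iy_i/(1-e^{-y_i})\in\mathcal{S}$ be its Todd class.

\begin{proposition}\label{rr}
Let $\gamma\in\bH^0_Z(Y)$ be pure of weight $w\geq n-r$, with symbol $\omega$. Then for every $P\in\mathcal{S}$
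\[
\tr(P\gamma)=\int_Y\omega\wedge TP .
\]
\end{proposition}
\pf Consider the operator $S=\psi^{-1}\circ\theta$ on $V$. As $\theta(T_Y)$ has rank $m^n$, the operator $S$ acts on $F^j/F^{j+1}$ by $m^{n-j}$. So $S-1$ is invertible on $V/V_n$. Consequently an $S$-invariant functional on $V$ is determined by its restriction to $V_n$.

The functional $\tr$ is $S$-invariant by Proposition \ref{arr}. Next, the identity $T(my)\,\theta(y)=m^nT(y)$ holds over $\mathbb{Q}$. Up to degree $r$ all its coefficients lie in $\Z[1/(r+1)!]$, so it holds in $\mathcal{S}$. By Lemma \ref{action} it gives
\[
T\circ S=m^n\psi^{-1}\circ T.
\]
Let $\mathrm{pr}:V\to V_n$ be the projection. Since $\mathrm{pr}\circ m^n\psi^{-1}=\mathrm{pr}$, the functional $\tr\circ\,\mathrm{pr}\circ T$ is also $S$-invariant. It agrees with $\tr$ on $V_n$, hence on $V$.

Thus $\tr(P\gamma)=\tr\big((TP)_{n-w}\,\gamma\big)$, where the subscript denotes a homogeneous component. Lemmas \ref{action} and \ref{top} finish the proof. \epf

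\section{Proof of Theorem \ref{main}}\label{proofs}

\subsection{A Lefschetz formula}
Let $Z\subset X$ be proper and $G$-stable. Let $\tr^G$ be the functional on $\HN_*(\MF^G_Z(X,0))$ induced by $E\mapsto R\Gamma(X,E)^G$. Let $\lambda_g\in K_0(X^g)\otimes k$ be the class corresponding to $\prod_{\zeta,j}(1-\zeta e^{y_{\zeta,j}})$.

\begin{lemma}\label{lef}
The classes $\lambda_g$ are invertible, and
\[
\tr^G\gamma=\frac1{|G|}\sum_{g\in G}\tr\big(\lambda_g^{-1}\rho_g(\gamma)\big).
\]
\end{lemma}
\pf Put $L_g=\sum_\zeta\zeta\cdot(E\mapsto R\Gamma(X,E)_\zeta)_*$, where the subscript refers to the eigenspaces of $g$. The functionals $\tr^G$ and $L_g$ factor through the negative cyclic homology of the category of representations of $G$. This is a free module on the classes of the irreducible representations. So the formula for the dimension of the invariants gives $\tr^G=\frac1{|G|}\sum_gL_g$.

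Fix $g$, let $C=\langle g\rangle$, and let $i:X^g\to X$ be the inclusion. Make $k$ an algebra over the representation ring $R(C)$ by evaluating characters at $g$. The functional $L_g$ is defined on $\HN_*(\MF^C_Z(X,0))$, and it is $R(C)$-linear.

No non-trivial character of $C$ takes the value $1$ at $g$. So Thomason's concentration theorem \cite[Th\'eor\`eme 2.1]{Th} says that $i_*:K_0^C(X^g)\to K_0^C(X)$ becomes bijective after localization at the kernel of $R(C)\to k$. Hence $1=i_*\eta$ in $K_0^C(X)\otimes_{R(C)}k$ for some
\[
\eta\in K_0^C(X^g)\otimes_{R(C)}k=K_0(X^g)\otimes k .
\]
The self-intersection formula $i^*i_*\eta=\lambda_{-1}(N_g^\vee)\,\eta$ gives $\lambda_g\eta=1$. By the projection formula,
\[
L_g(\gamma)=L_g(i_*\eta\cdot\gamma)=\tr\big(\eta\,\rho_g(\gamma)\big),
\]
as required. \epf

\subsection{The proof of the theorem}
Parts (b) and (c) follow from Propositions \ref{iso} and \ref{split}. We prove (a).

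The functor $(E,F)\mapsto\mathrm{Hom}(F,E)$ is $R\Gamma(X,E\otimes F^\vee)^G$. By naturality of the K\"unneth map, $K(\alpha,\alpha')=\tr^G(\alpha\cdot\alpha'^\vee)$. Both sides of \eqref{formula} vanish if $\alpha$ and $\alpha'$ have opposite parities, so we may take their degrees to be $e$ and $-e$. Lemma \ref{lef} and \eqref{rho} give
\begin{equation}\label{sum}
K(\alpha,\alpha')=\frac1{|G|}\sum_{g\in G}\tr\big(\lambda_g^{-1}\,(J\rho_g(\alpha)\cdot J\rho_{g^{-1}}(\alpha')^\vee)\big).
\end{equation}

Fix $g$ and a component $Y$ of $X^g$, of dimension $n$. By Proposition \ref{split}, the restrictions of $J\rho_g(\alpha)$ and $J\rho_{g^{-1}}(\alpha')$ to $Y$ are sums of pure classes. Their symbols are the components of $I_g(\alpha)$ and $I_{g^{-1}}(\alpha')$. Let $\gamma$ and $\gamma'$ be non-zero summands, with weights $w,w'$ and symbols $\omega,\omega'$. By the same proposition
\[
e+2w\geq n-r,\qquad -e+2w'\geq n-r,
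\]
and so $w+w'\geq n-r$.

By Lemma \ref{symb} and Proposition \ref{psi}, the class $\gamma\cdot\gamma'^\vee\in\bH^0_{Z\cap Y}(Y,0)$ is pure of weight $w+w'$, with symbol $\omega\wedge\omega'^\vee$. By Lemma \ref{action}, $\lambda_g^{-1}$ acts on $V$ as $P=\prod(1-\zeta e^{y_{\zeta,j}})^{-1}$, and $TP=\td_g$. Proposition \ref{rr} now gives
\[
\tr\big(\lambda_g^{-1}(\gamma\cdot\gamma'^\vee)\big)=\int_Y\omega\wedge\omega'^\vee\wedge\td_g .
\]
Substituting this into \eqref{sum} proves \eqref{formula}. \epf

\subsection{Isolated singularities and sharpness}\label{isol}
\noindent{\bf Proof of Corollary \ref{cor}.} For $r=0$ we have $\td_g=\det(1-g\,|\,N_g^\vee)^{-1}$. So it suffices to prove that
\begin{equation}\label{sign}
\int_Y\omega\wedge\omega'^\vee=(-1)^{n(n+1)/2}R_f(\omega,\omega')
\end{equation}
for an affine neighborhood $Y=\mathrm{Spec}\,A$ of $0\in\mathbb{A}^n$ with $\Crit(f)=\{0\}$.

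The operators $\nabla_i$ commute, and the differential of $\DR_f$ is $-\sum_i dx_i\nabla_i$. We compute cohomology with supports in $0$ by the \v{C}ech complex of the localizations $A_\Sigma=A[f_i^{-1}:i\in\Sigma]$, for $\Sigma\subset\{1,\dots,n\}$. If $i\in\Sigma$, then $\nabla_i$ is invertible on $A_\Sigma\uu$. The class of $\xi\,dx$ therefore lifts to the cocycle whose $\Sigma$-component is
\[
\pm\Big(\prod_{i\in\Sigma}\nabla_i^{-1}\Big)\xi\cdot\bigwedge_{i\notin\Sigma}dx_i ,
\]
with signs that depend only on $n$ and $\Sigma$. Multiplication by the $n$-form $(\xi'dx)^\vee$ kills every component except the one with $\Sigma=\{1,\dots,n\}$.

This proves \eqref{sign} up to a sign that depends on $n$, but not on $f$ or $k$. To find it, take $k=\C$ and $u=0$. By Theorem \ref{main}, the left-hand side is then the canonical pairing on Hochschild homology. By \cite[Theorem 1.8]{BW}, that pairing is $(-1)^{n(n+1)/2}$ times the residue pairing. \epf

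\noindent{\bf Proof of Proposition \ref{sharp}.} Take $X=Z=\PP^{p-1}$ and $f=0$, so that $\dim\Crit(f)=p-1\leq r$. For $\alpha=\alpha'=\ch\cO_X$ we have $K(\alpha,\alpha')=\chi(\cO_X)=1$.

The class $\alpha$ is pulled back from a point, so $I_1(\alpha)$ lies in $\sH^0(X,0)$. With $h=c_1(\cO(1))$, the total Chern class of $X$ is $(1+h)^p=1+h^p=1$. Hence the integrand in \eqref{formula} has degree $0$, whatever polynomial in the Chern classes is used. Its integral is zero. \epf

\appendix
\section{Proof of Theorem \ref{stack}}\label{app}

Here $k=\C$. The pull-back to $\cI$ of a factorization $E$ on $\cX$ is the sum of the eigenobjects $E_\zeta$ of the tautological automorphism. Put $\rho=\sum_\zeta\zeta\cdot(E\mapsto E_\zeta)_*$ and $I=\varepsilon J\rho$. Now $J$ is defined by \eqref{zigzag} on the \v{C}ech nerve of an affine \'etale cover of $\cI$, and $\varepsilon$ is the HKR map.

Modulo $u$ this is the map of \cite[\S4]{CKS}, because the twist by the tautological automorphism used there is multiplication by $\zeta$ on the $\zeta$-eigenobjects. By \cite[Theorem 1.1]{CKS} that map is an isomorphism when $f$ has no non-zero critical value, and hence so is $I$. We need this only for $f=0$.

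In the notation of Section \ref{adams} we have $\int\chi=\frac12$, so $\varepsilon\,\Sh=\frac12\varepsilon\,\sh\,(B\otimes B)$. Since $B$ takes cocycles to coboundaries, $\varepsilon$ is multiplicative on cohomology. As in \eqref{rho}, we obtain
\[
I(\alpha\cdot\alpha'^\vee)=I(\alpha)\wedge\iota^*I(\alpha')^\vee .
\]
It therefore suffices to show that the functional $\tr$ induced by $R\Gamma$ on $\HN_*(\MF_Z(\cX,0))$ equals
\[
\tr'(\gamma):=\int_\cI I(\gamma)\wedge\widetilde{\td}.
\]

By \cite[Theorem 5.3]{Kr}, $\cX$ is locally closed in a smooth proper Deligne--Mumford stack with projective coarse space. Functorial resolution of the closure of $\cX$ makes $\cX$ open in such a stack, which is again a quotient stack. As $Z$ is proper, both $\tr$ and $\tr'$ are compatible with extending to this compactification and forgetting the supports. So we may assume that $Z=\cX$ is proper.

The Hodge-to-de Rham spectral sequence of $\cI$ then degenerates \cite{Sat}. Hence
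\[
H:=\HN_*(\MF(\cX,0))\simeq\sH^*(\cI,0)
\]
is free of finite rank over $k\uu$, and the K\"unneth map identifies $H\otimes H$ with $\HN_*(\MF(\cX\times\cX,0))$. Identities in these modules may be checked after inverting $u$. They then become identities in de Rham cohomology, after rescaling $i$-forms by $u^{-i}$.

For a line bundle $L$ on a variety, Lemma \ref{line} shows that $\log\varepsilon(\ch L)$ lies in $\sH^2$. So $\varepsilon(\ch L)=e^{c_1(L)}$, and by the splitting principle $\varepsilon\circ\ch$ is the usual Chern character. The same holds on $\cI$, because the de Rham cohomology of $\cI$ embeds into that of a smooth projective variety mapping onto it. Thus $I(\ch E)$ is To\"en's Chern character of $E$.

To\"en's Riemann--Roch theorem \cite[Th\'eor\`eme 4.10]{To} says that $E\mapsto I(\ch E)\wedge\widetilde{\td}$ commutes with proper direct images between such stacks. We apply it to the diagonal $\Delta$ of $\cX$, which induces the diagonal $\Delta_\cI$ of $\cI$. With $\delta=\ch\Delta_*\cO_\cX\in H\otimes H$ it gives
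\[
I(\delta)\wedge\pi_1^*\widetilde{\td}\wedge\pi_2^*\widetilde{\td}=\Delta_{\cI*}\widetilde{\td}.
\]
Dividing by $\pi_1^*\widetilde{\td}$ and integrating over the second factor, we find $(1\otimes\tr')(\delta)=1$.

Finally, let $\gamma\in H$ and $v=\Delta_*\gamma=(\gamma\otimes1)\,\delta$. Then $(1\otimes\tr')(v)=\gamma$, and $(\tr\otimes1)(v)=\pi_{2*}\Delta_*\gamma=\gamma$. Hence
\[
\tr\gamma=(\tr\otimes\tr')(v)=\tr'\gamma ,
\]
which completes the proof. \epf

\end{document}
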